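\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[utf8]{inputenc}
\usepackage[top=35mm, bottom=25mm, left=30mm, right=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\sus}{\subseteq}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
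\newcommand{\ka}{\kappa}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title{Hilbert series of ideals generated in bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a homogeneous ideal of a complex polynomial ring, generated in
degrees $\leq d$, and let $K_I(t)$ be the numerator of the Hilbert series of
the quotient ring. We determine $\log K_I(t)$ for $0<t<1$ up to a factor
depending only on $d$. It is given by counting generators of the ideals which
degenerate to an ideal containing $I$. As a consequence we classify the Hilbert
series of algebras with relations of degree $\leq d$, up to constants in the
exponent and uniformly in the number of variables. To this precision they are
all attained by sums of principal strongly stable ideals in disjoint sets of
variables. The proof uses optimal Hermitian metrics on the polynomial ring.
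\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of what is known about Hilbert functions comes from degenerating an ideal
to a strongly stable one. This is a standard route to Macaulay's classification
\cite{Ma}. The degeneration can be chosen to keep the regularity \cite{BS}, and
in this way Murai \cite{Mu} classified the Hilbert functions of ideals of
regularity $\leq d$.

The degeneration does not keep the degrees of the generators, and the Hilbert
functions of ideals \emph{generated} in degrees $\leq d$ are not known, even for
$d=2$. Two well-known conjectures concern parts of this question. Fr\"oberg's
\cite{Fr} describes generic forms, see \cite{BDL} for recent progress. The
Eisenbud--Green--Harris conjecture \cite{EGH}, with a proof in characteristic
zero in the preprint \cite{OA}, describes the restrictions imposed by a regular
sequence in the ideal.

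Here we consider all ideals generated in degrees $\leq d$. As in Fl{\o}ystad's
work on strongly stable ideals \cite{Fl}, which is our starting point, we put no
bound on the number of variables. A finitely generated homogeneous ideal $I$ of
the infinite dimensional polynomial ring comes from some
$S=\CC[x_1,\ldots,x_n]$. The part of its Hilbert series which is independent of
$n$ is the polynomial
\[ K_I(t)=(1-t)^nH_{S/I}(t). \]
Its value at $t\in(0,1)$ is an average of the ratios
$\dim (S/I)_D/\dim S_D$, for $D$ around $nt/(1-t)$. If $I$ has height $h$ and
is generated in degrees $\leq d$, the classical bounds are
\begin{equation}\label{eq:height}
 (1-t)^h\leq K_I(t)\leq (1-t^d)^h.
\end{equation}
For small $t$ the logarithms of the two sides differ by a factor of about
$t^{1-d}$. We close this gap to a constant, for every ideal. The article has
four main points:
\begin{itemize}
\item[1.] An inverse theorem: a large quotient is always explained by few equations,
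\item[2.] A classification: which Hilbert series occur in bounded degree,
\item[3.] Explicit cases: quadrics, and forms with small singular loci,
\item[4.] A method: Hermitian metrics in place of monomial degenerations.
\end{itemize}

\medskip
\noindent{\bf 1. The inverse theorem.}
Say that an ideal has \emph{type} $r=(r_1,\ldots,r_d)$ if it is generated by
$r_m$ forms of degree $m$, for $m=1,\ldots,d$. A \emph{cover} of $I$ of type $r$
is an ideal which contains $I$ and is a flat limit of ideals of type $r$. Any
such cover gives the lower bound $\prod_m(1-t^m)^{r_m}$ for $K_I(t)$. This
product is the numerator in Fr\"oberg's conjecture. Our main result is that one
of these lower bounds is always sharp up to a constant power.

\medskip
\noindent{\bf Theorem \ref{thm:main}.}
{\em For each $d$ there is a constant $C_d$ as follows. If $I$ is generated in
degrees $\leq d$ and $0<t<1$, then $I$ has a cover whose type $r$ satisfies
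\[ \prod_{m=1}^d(1-t^m)^{r_m}\;\leq\; K_I(t)\;\leq\;
   \prod_{m=1}^d(1-t^m)^{r_m/C_d}. \]}

\noindent The constant depends neither on $t$ nor on the numbers of variables
and generators.

\medskip
\noindent{\bf 2. The classification.}
Put $s_I(t)=-\log K_I(t)$. We write $A\asymp B$ if $A\leq CB$ and $B\leq CA$
with $C$ depending only on $d$. Call a function
$\sigma:(0,\frac12]\to[0,\infty)$ \emph{admissible} if $\sigma(t)/t$ is weakly
increasing and $\sigma(t)/t^d$ is weakly decreasing.

\medskip
\noindent{\bf Theorem \ref{thm:class}.}
{\em If $I$ is generated in degrees $\leq d$, then $s_I\asymp\sigma$ for an
admissible $\sigma$. Conversely, for every admissible $\sigma$ there is an ideal
$M=\fm_1^d+\cdots+\fm_p^d$, with the $\fm_i$ generated by disjoint sets of
variables, such that $1+s_M\asymp 1+\sigma$.}

\medskip
The summands $(x_1,\ldots,x_k)^d$ are the principal strongly stable ideals
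$\langle x_k^d\rangle$, which are projective shift modules in \cite{Fl}. A single
strongly stable ideal generated in degrees $\leq d$ gives only a linear function
$\sigma$, Remark \ref{rem:sst}. The first part of the theorem contains the
growth law
\[ s_I(u)\leq C\,(u/t)^d\,s_I(t),\qquad 0<t\leq u\leq\tfrac12 . \]
This bounds the growth of an ideal from above, whereas Macaulay's theorem bounds
it from below. Corollary \ref{cor:degree} translates our results to single
values of the Hilbert function.

\medskip
\noindent{\bf 3. Explicit cases.}
If $I$ is generated by a space $W$ of quadrics, no limits are needed. For
$t\leq\frac12$ we get (Corollary \ref{cor:quadrics})
\[ -\log K_I(t)\;\asymp\;\min_{L\sus S_1}
   \Big(t\,\dim L+t^2\dim\frac{W+LS_1}{LS_1}\Big). \]
Next consider $N$ forms of degree $d$, whose nontrivial linear combinations are
singular only in codimension $\geq b$. If $b$ is large compared to $N$, they form
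a regular sequence, a fact central to \cite{AH}. Corollary \ref{cor:strong} shows
that for \emph{any} $N$ and $t\leq\min(\frac12,b/N)$ we have
$s_I(t)\asymp Nt^d$, as for a regular sequence. Here $N$ may be far larger than
the number of variables, and no genericity is assumed.

\medskip
\noindent{\bf 4. The method.}
For a monomial ideal, $K_I(t)$ is the probability that a random monomial avoids
$I$, as is well known in algebraic reliability theory \cite{SW}. Such
probabilities are estimated by the inequalities of Harris \cite{Ha} and Janson
\cite{Ja}, combined with linear programming duality, compare
\cite[Lemma 4.1]{FKNP}. Weighing a cover by $\sum r_mt^m$ is familiar from the
expectation thresholds of Kahn and Kalai \cite{KK,PP}. This monomial theory is
the closest antecedent of Theorem \ref{thm:main}. It does not apply to initial
ideals, since their generators have no bounded degree and their covers need not
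lift.

We instead present $S$ as a quotient of a weighted polynomial ring, and give the
latter its Fock inner product. We choose the presentation by minimizing a sum of
logarithms of determinants. The conditions for a minimum say that the relations
overlap little. An energy inequality, Proposition \ref{pro:energy}, then takes
the place of Janson's inequality. The cover appears as the metric degenerates.

The minimization is in the spirit of Kempf and Ness \cite{KN}, and of Derksen's
$G$-stable rank \cite{De}, but we also vary the metric in degrees above one.
Treating forms as new variables goes back at least to \cite{AH}. The operators
in Section \ref{sec:energy} are a form of the Araki--Woods representation
\cite{AW}. Lemma \ref{lem:russo} is an operator version of Russo's formula
\cite{Ru}, related to Arveson's trace formulas \cite{Ar}.

Our results have three limitations. They are in characteristic zero, the
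constant $C_d$ which we obtain is doubly exponential in $d$, and for $d\geq3$ we
do not know whether limits can be avoided in the covers, Problem \ref{prob}.

\medskip
The article is in three parts.

\noindent{\bf Part 1.} Section \ref{sec:covers} defines covers. Section
\ref{sec:order} introduces the mean order of an ideal and bounds it in terms of
$s_I$.

\noindent{\bf Part 2.} Section \ref{sec:energy} proves the energy inequality,
Section \ref{sec:pres} studies optimal presentations, and Section \ref{sec:main}
proves the inverse theorem.

\noindent{\bf Part 3.} Section \ref{sec:class} gives the classification, and
Section \ref{sec:cases} the further consequences.

\part{Covers and the mean order}

\section{Covers}\label{sec:covers}

We fix the terminology and record the easy half of the inverse theorem.
Throughout, $S=\CC[x_1,\ldots,x_n]$ is standard graded, ideals are homogeneous
and proper, and $0<t<1$. The Hilbert series of a graded vector space $U$ is
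$H_U(t)$.

A sequence of ideals $J^{(i)}$ of $S$ \emph{converges} to $J$ if for each $m$
the spaces $J^{(i)}_m$ eventually have dimension $\dim J_m$, and converge to
$J_m$ in the classical topology of the Grassmannian. By compactness and a
diagonal argument, every sequence of ideals has a subsequence converging to an
ideal.

\begin{definition}
An ideal has \emph{type} $r=(r_1,\ldots,r_d)$ if it can be generated by $r_m$
forms of degree $m$ for $m=1,\ldots,d$, where zero forms are allowed. A
\emph{cover} of $I$ of type $r$ is an ideal $J\supseteq I$ which is the limit of
a sequence of ideals of type $r$. For $I$ generated in degrees $\leq d$, the
\emph{cost} of $I$ is
\[ \tau_I(t)=\min\Big\{\sum_{m=1}^d r_mt^m \;\Big|\;
    I\text{ has a cover of type }r\Big\}. \]
\end{definition}

The minimum exists since we may assume $r_m\leq\dim S_m$. Directly from the
definition,
\begin{equation}\label{eq:scale}
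 (u/t)\,\tau_I(t)\leq\tau_I(u)\leq (u/t)^d\,\tau_I(t)
 \qquad\text{for } t\leq u.
\end{equation}

\begin{lemma}\label{lem:easy}
Let $I$ and $I'$ be generated in degrees $\leq d$.
\begin{itemize}
\item[a.] If $I$ has a cover of type $r$, then
$K_I(t)\geq\prod_m(1-t^m)^{r_m}$. In particular $s_I(t)\leq2\tau_I(t)$ for
$t\leq\frac12$.
\item[b.] $\tau_{I+I'}\leq\tau_I+\tau_{I'}$.
\end{itemize}
\end{lemma}

\begin{proof}
a. For a form $f$ of degree $m$ in a graded quotient $A$ of $S$ we have
$H_{A/fA}(t)\geq(1-t^m)H_A(t)$. This gives the bound for ideals of type $r$. It
passes to limits by dominated convergence, and then to smaller ideals. Finally
$-\log(1-x)\leq2x$ for $0\leq x\leq\frac12$.

b. Add the two converging sequences termwise, and pass to a convergent
subsequence.
\end{proof}

\begin{example}\label{ex:block}
Let $I=(x_1,\ldots,x_k)^d$ and $t\leq\frac12$. Then
\[ s_I(t)\asymp\min\{kt,(kt)^d\}. \]
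The upper bound comes from the two covers $(x_1,\ldots,x_k)$ and $I$. For the
lower bound let $l=\min\{k,\lfloor1/t\rfloor\}$. The ideal $I$ contains a sum of
$\lfloor k/l\rfloor$ copies of $I'=(x_1,\ldots,x_l)^d$ in disjoint variables,
and $s$ is additive for such sums. Moreover
\[ s_{I'}(t)\geq1-K_{I'}(t)\geq(1-t)^l\,t^d\dim I'_d\geq\frac{(lt)^d}{4\cdot d!}. \]
If $kt\leq1$ then $l=k$. Otherwise $lt\geq\frac12$ and
$\lfloor k/l\rfloor\geq kt/2$. In both cases the lower bound follows. Note that
the best cover depends on $t$.
\end{example}

\section{The mean order}\label{sec:order}

We pass from the Hilbert series of an ideal to an invariant of all its powers.
This is the only place in the proof of the inverse theorem where initial ideals
are used.

Let $R=\CC[z_1,\ldots,z_M]$ be graded by positive integers $\deg z_i=\nu_i$. For
a graded subspace $U\sus R$ put $\mu_t(U)=H_U(t)/H_R(t)$.

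\begin{definition}
The \emph{mean order} of an ideal $\fa\sus R$ is
$e_\fa(t)=\sum_{j\geq1}\mu_t(\fa^j)$.
\end{definition}

Since $\fa^j$ lives in degrees $\geq j$, we have
$\sum_{j\geq 1}\dim(\fa^j)_D\leq D\dim R_D$. So the series converges and may be
differentiated termwise.

\begin{lemma}\label{lem:harris}
For every ideal $I\sus S$ we have $e_I(t)\leq t\,s_I'(t)$.
\end{lemma}

\begin{proof}
Fix a term order. Let $w$ be a random monomial, chosen with probability
$(1-t)^nt^{\deg w}$. Its exponents are independent, and for any ideal $J$ the
probability that $w\in\ini(J)$ is $\mu_t(J)$. Let $h(w)$ be the largest degree
of a divisor of $w$ not in $\ini(I)$.

Suppose $w=\ini(f)$ with $f\in I^j$, and $x^\al$ is a divisor of $w$ of degree
$<j$. Then $\partial^\al f$ is in $I$ and has initial monomial $w/x^\al$. Hence
$\deg w-h(w)\geq j$. Summing over $j$ gives $e_I(t)\leq\EE[\deg w]-\EE[h(w)]$.

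With respect to divisibility, $h$ is increasing and the event
$w\notin\ini(I)$ is decreasing. By Harris' inequality \cite{Ha}, an increasing
and a decreasing square integrable function of independent real random variables
have covariance $\leq0$. Therefore
\[ \EE[h(w)]\geq\EE[h(w)\mid w\notin\ini(I)]
  =\EE[\deg w\mid w\notin\ini(I)]=\frac{tH'_{S/I}(t)}{H_{S/I}(t)}. \]
Since $\EE[\deg w]=tH_S'(t)/H_S(t)$ and $s_I=\log H_S-\log H_{S/I}$, we are done.
\end{proof}

\begin{corollary}\label{cor:mvt}
For every $I\sus S$ and $t$ there is $u\in[t/4,t]$ with
$u\,e_I'(u)\leq3s_I(t)$.
\end{corollary}

\begin{proof}
Both $s_I$ and $e_I$ are non-negative. The mean value theorem in the variable
$\log t$ gives $v\in[t/2,t]$ with $v\,s_I'(v)\leq s_I(t)/\log2$. It then gives
$u\in[v/2,v]$ with $u\,e_I'(u)\leq e_I(v)/\log2\leq s_I(t)/(\log2)^2$.
\end{proof}

So it remains to bound the cost $\tau_I(t)$ by a multiple of $t\,e_I'(t)$.

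\part{Hermitian metrics}

\section{An energy inequality}\label{sec:energy}

We give a lower bound for $t\,e_\fa'(t)$, valid for any ideal $\fa$ in a
weighted polynomial ring $R=\CC[z_1,\ldots,z_M]$. The number $t$ is fixed in
this section and the next.

For an exponent vector $\al$ write $|\al|=\sum\nu_i\al_i$ for the
\emph{weighted} degree. The \emph{Fock inner product} on $R$ makes the monomials
orthogonal, with $\|z^\al\|^2=\al!$. The adjoint of multiplication by $z_i$ is
then $\partial_i$. Inner products are conjugate linear in the first argument.
For an operator on a finite dimensional space, $\|B\|_2^2=\tr(B^*B)$. Put
\[ \om_m=t\frac{d}{dt}\Big(\frac{t^m}{1-t^m}\Big)=\frac{m\,t^m}{(1-t^m)^2}. \]

\begin{proposition}\label{pro:energy}
For every ideal $\fa\sus R$ there are Hermitian operators $B_\ell$ on $R_\ell$,
for $\ell\geq1$, such that:
\begin{itemize}
\item[a.] $\sum_{\ell\geq1}\om_\ell\|B_\ell\|_2^2\leq t\,e_\fa'(t)$.
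\item[b.] For every $m\geq1$ and $f\in\fa_m$,
\[ \sum_{|\al|<m}\frac1{\al!}\,
  \langle\partial^\al f,\,B_{m-|\al|}\,\partial^\al f\rangle\geq\|f\|^2. \]
\end{itemize}
\end{itemize}
\end{proposition}

It will be essential that no constant is lost here. If $\fa$ is generated by
variables, part b already forces equality in part a. The proof occupies the rest
of the section.

\subsection{An inner product on operators}
Let $\cA$ be the algebra of finite sums of homogeneous linear operators on $R$
whose norms on $R_D$ grow at most polynomially in $D$. It is closed under
adjoints. For $X\in\cA$ with degree zero part $X_0$ put
\[ \varphi(X)=\frac1{H_R(t)}\sum_{D\geq0}t^D\tr(X_0|_{R_D}). \]
Then $(X,Y)=\varphi(X^*Y)$ is an inner product on $\cA$, with norm
$\|\cdot\|_\varphi$. By cyclicity of the trace,
\begin{equation}\label{eq:kms}
 \varphi(XY)=t^m\varphi(YX)\qquad\text{if $X$ is homogeneous of degree }
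 m\in{\mathbb Z}.
\end{equation}

Let $t_i=t^{\nu_i}$, and let $a_i\in\cA$ be multiplication by
$\sqrt{1-t_i}\,z_i$. So $[a_i^*,a_i]=1-t_i$. For $f\in R$ write
$\hat f=f(a_1,\ldots,a_M)$. Define linear maps $\cA\to\cA$ by
\begin{align*}
 A_iX&=\frac{a_iX-t_iXa_i}{1-t_i}, &
 \nabla_iX&=\frac{a_i^*X-Xa_i^*}{1-t_i},\\
 \bar A_iX&=\frac{Xa_i^*-t_ia_i^*X}{1-t_i}, &
 \bar\nabla_iX&=\frac{Xa_i-a_iX}{1-t_i}.
\end{align*}
Expanding the commutators shows that
$[\nabla_i,A_i]=[\bar\nabla_i,\bar A_i]=1$, and that all other pairs of these
maps commute. From \eqref{eq:kms} we get
\[ (A_iX,Y)=(X,\nabla_iY),\qquad(\bar A_iX,Y)=t_i\,(X,\bar\nabla_iY). \]

For $f,g\in R$ let $w(f,g)=g(A)\bar f(\bar A)\,1$. Here $1\in\cA$ is the
identity, and $\bar f$ is $f$ with conjugated coefficients.

\begin{lemma}\label{lem:wick}
The elements $w(z^\beta,z^\al)$ are orthogonal, with squared norms
$\al!\,\beta!\,t^{|\beta|}$. Moreover $w(f,g)^*=w(g,f)$, and
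\begin{equation}\label{eq:wick}
 \hat f^*\hat g=\sum_\al\frac{1}{\al!}\,w(\partial^\al f,\partial^\al g),\qquad
 \hat g\hat f^*=\sum_\al\frac{t^{|\al|}}{\al!}\,w(\partial^\al f,\partial^\al g).
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from the relations above, since $\nabla_i$ and
$\bar\nabla_i$ kill $1$. On polynomials in the $a_j^*$, the map $\bar A_i$ is
multiplication by $a_i^*$. So $\hat f^*=\bar f(\bar A)1$. Right multiplication by
$a_i$ equals $A_i+\bar\nabla_i$, and left multiplication by $a_i$ equals
$A_i+t_i\bar\nabla_i$. Taylor's formula for $g$ now gives \eqref{eq:wick},
because $\bar\nabla^\al\bar f(\bar A)1=(\partial^\al\bar f)(\bar A)1$. The
formula for $w(f,g)^*$ follows from the first identity in \eqref{eq:wick}, by
induction on the degrees.
\end{proof}

\subsection{The order operator}
Let $\tilde\fa$ be the image of $\fa$ under the automorphism
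$z_i\mapsto\sqrt{1-t_i}\,z_i$. Its powers have the same Hilbert series as those
of $\fa$, and for $f\in\fa$ the operator $\hat f$ maps $\tilde\fa^j$ into
$\tilde\fa^{j+1}$. Let $P_j$ be the orthogonal projection onto $\tilde\fa^j$,
with $P_0=1$, and let $Q_j=P_j-P_{j+1}$. The \emph{order operator} is
\[ F=\sum_{j\geq1}P_j=\sum_{j\geq0}jQ_j. \]
These sums are finite on each $R_D$, where $F$ has norm $\leq D$. So $F\in\cA$.

\begin{lemma}\label{lem:russo}
$\sum_i\nu_i\|\nabla_iF\|_\varphi^2=t\,e_\fa'(t)$.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto an ideal $U$. Then $Pa_iP=a_iP$, and
so $(1-t_i)\nabla_iP=(1-P)a_i^*P$. By \eqref{eq:kms},
\[ \|(1-P)a_i^*P\|_\varphi^2=\varphi(Pa_ia_i^*)-\varphi(a_iPa_i^*)
  =\varphi(Pa_ia_i^*)-t_i\,\varphi(Pa_i^*a_i). \]
With $N_i=z_i\partial_i$ we have $a_ia_i^*=(1-t_i)N_i$ and
$a_i^*a_i=(1-t_i)(N_i+1)$. Hence
\[ \|\nabla_iP\|_\varphi^2=\varphi(PN_i)-\frac{t_i}{1-t_i}\,\varphi(P). \]
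The operator $\sum\nu_iN_i$ is multiplication by $D$ on $R_D$. Therefore
\[ \sum_i\nu_i\|\nabla_iP\|_\varphi^2
 =\frac{tH_U'}{H_R}-\frac{tH_R'}{H_R}\cdot\frac{H_U}{H_R}
 =t\,\Big(\frac{H_U}{H_R}\Big)'. \]
Now $a_i^*$ maps $\tilde\fa^{j+1}$ into $\tilde\fa^j$, so
$\nabla_iP_j=(\nabla_iP_j)Q_j$. The $Q_j$ are mutually orthogonal projections,
whence $\|\nabla_iF\|_\varphi^2=\sum_{j\geq 1}\|\nabla_iP_j\|_\varphi^2$. Summing
over $j$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:energy}]
Define $B_\ell$ by
\[ \langle f,B_\ell\,g\rangle=(t^{-\ell}-1)\,\varphi\big(F\,w(f,g)\big),
  \qquad f,g\in R_\ell. \]
It is Hermitian by Lemma \ref{lem:wick} and \eqref{eq:kms}.

a. Apply Bessel's inequality to $\nabla_iF$ and the orthogonal system of Lemma
\ref{lem:wick}. Since $(w(z^\beta,z^\al),\nabla_iF)=(w(z^\beta,z_iz^\al),F)$, we
get
\[ \|\nabla_iF\|_\varphi^2\geq\sum_{\al,\beta}\al_i\,
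  \frac{|\varphi(F\,w(z^\beta,z^\al))|^2}{\al!\,\beta!\,t^{|\beta|}}. \]
Multiply by $\nu_i$ and sum over $i$. The terms with $|\al|=|\beta|=\ell$ add up
to
\[ \ell\,t^{-\ell}(t^{-\ell}-1)^{-2}\|B_\ell\|_2^2=\om_\ell\|B_\ell\|_2^2, \]
and we conclude by Lemma \ref{lem:russo}.

b. The image of $\hat fQ_j$ lies in $\tilde\fa^{j+1}$, where $F\geq j+1$. So
\[ \varphi(\hat f^*F\hat f)=\sum_{j\geq0}\varphi(Q_j\hat f^*F\hat fQ_j)
 \geq\sum_{j\geq0}(j+1)\varphi(Q_j\hat f^*\hat fQ_j)
 =\varphi(F\hat f^*\hat f)+\varphi(\hat f^*\hat f). \]
The left side is $t^{-m}\varphi(F\hat f\hat f^*)$ by \eqref{eq:kms}, and
$\varphi(\hat f^*\hat f)=(1,\hat f^*\hat f)=\|f\|^2$ by Lemma \ref{lem:wick}.
Using \eqref{eq:wick} we obtain
\[ \|f\|^2\leq\varphi\big(F(t^{-m}\hat f\hat f^*-\hat f^*\hat f)\big)
 =\sum_\al\frac{t^{|\al|-m}-1}{\al!}\,
   \varphi\big(F\,w(\partial^\al f,\partial^\al f)\big). \]
The terms with $|\al|\geq m$ vanish, and the others are those in the statement.
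\end{proof}

\section{Optimal presentations}\label{sec:pres}

If the terms with $\al\neq0$ in Proposition \ref{pro:energy}b could be ignored,
each generator of degree $m$ would contribute $\om_m$ to $t\,e_\fa'(t)$. We now
choose a presentation of $S$ for which these terms are small. Fix a subspace
$W\sus S_d$, the ideal $I=(W)$, and a parameter $\la\geq1$.

\subsection{Presentations}
A \emph{presentation} is a finite list of forms $g_j\in S_{\nu_j}$, possibly
zero, with $1\leq\nu_j<d$. It gives a weighted polynomial ring and a surjection
\[ R=S[y_1,y_2,\ldots],\quad\deg y_j=\nu_j,\qquad\pi:R\to S,\quad y_j\mapsto g_j, \]
which is the identity on $S$. As before $z$ denotes the list of all variables of
$R$, and both rings have the Fock inner product. For $g\in S$ we write $gg^*$
for the operator $h\mapsto\langle g,h\rangle g$.

Let $1\leq m\leq d$. Let $R_m^-$ be spanned by the monomials of degree $m$ other
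than the variables $y_j$. Note that $R_d^-=R_d$. Let $\pi_m:R_m\to S_m$ be the
restriction of $\pi$, and let $\pi_m^-$ be $\pi_m$ preceded by the orthogonal
projection onto $R_m^-$. Define operators on $S_m$ by
\[ G_m^-=\pi_m^-(\pi_m^-)^*,\qquad G_m=G_m^-+\ka_m,\qquad
 \ka_m=\begin{cases}\sum_{\nu_j=m}g_jg_j^*,&m<d\\ \la P_W,&m=d,\end{cases} \]
where $P_W$ is the orthogonal projection onto $W$. Then $G_m\geq G_m^-\geq1$,
and $G_m=\pi_m\pi_m^*$ for $m<d$.

Identify operators on $S_m$ with polynomials of bidegree $(m,m)$ in $(x,\bar x)$,
by the linear isomorphism sending $gg^*$ to $|g(x)|^2$. Since
$\sum_\al|z^\al|^2/\al!=\exp\sum_i|z_i|^2$,
\begin{equation}\label{eq:exp}
 G_m^-\text{ is the part of bidegree $(m,m)$ of }
 \exp\big(|x|^2+\ka_1+\cdots+\ka_{m-1}\big).
\end{equation}
In particular $G_m^-$ is a polynomial function of $\ka_1,\ldots,\ka_{m-1}$. Every
tuple $(\ka_1,\ldots,\ka_{d-1})$ of positive semidefinite operators comes from a
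presentation.

We shall use the following positive semidefinite operators on $S_m$, $R_m$ and
$R_\ell$ respectively, where $1\leq\ell<m$:
\[ \Lambda_m=(G_m^-)^{-1}-G_m^{-1},\qquad
 \Pi_m^-=(\pi_m^-)^*\Lambda_m\pi_m^-,\qquad
 O_{\ell,m}=\sum_{|\al|=m-\ell}\frac1{\al!}\,\partial^\al\,\Pi_m^-\,z^\al. \]
The $O_{\ell,m}$ are the \emph{overlap operators}. Note that the maps $z^\al$ in
their definition send $R_\ell$ into $R_m^-$. Finally put
\[ \rho_m=\tr\Pi_m^-=\tr(\Lambda_mG_m^-)=\tr(G_m^{-1}\ka_m). \]
One may think of $\rho_m$ as the effective number of generators of degree $m$.
The operator $\sum_\al z^\al\partial^\al/\al!$ multiplies $z^\beta$ by
$2^{\sum\beta_i}$, so
\begin{equation}\label{eq:trace}
 \sum_{\ell<m}\tr O_{\ell,m}\leq2^d\rho_m.
\end{equation}

\subsection{The potential}
Define constants and weights by
\[ \varepsilon=\frac{1}{2d\,(1+2^d)^d},\qquad\gamma_d=1,\qquad
  \gamma_{m-1}=\varepsilon\gamma_m^2,\qquad c_m=\gamma_m\om_m. \]

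\begin{definition}
The \emph{potential} of a presentation is
\[ \Phi_\la(\ka_1,\ldots,\ka_{d-1})=\sum_{m=1}^dc_m\log\frac{\det G_m}{\det G_m^-}. \]
The presentation is \emph{optimal} if it minimizes $\Phi_\la$.
\end{definition}

Optimal presentations exist. Indeed all summands are $\geq0$, so they are bounded
on a sublevel set of $\Phi_\la$. If $\ka_1,\ldots,\ka_{m-1}$ are bounded there,
then so are $G_m^-$ and $\det G_m$. Since $G_m\geq1$, this bounds $\ka_m$. Hence
the sublevel sets are compact.

\begin{lemma}\label{lem:crit}
For an optimal presentation and $\ell<d$:
\begin{itemize}
\item[a.] $\sum_{m>\ell}c_mO_{\ell,m}\leq c_\ell$ as operators on $R_\ell$.
\item[b.] $c_\ell\rho_\ell\leq\sum_{m>\ell}c_m\tr O_{\ell,m}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $h\in R_\ell$ and $g=\pi(h)$, and move $\ka_\ell$ in the direction $gg^*$.
Then $G_\ell$ has derivative $gg^*$. By \eqref{eq:exp}, for $m>\ell$ both $G_m^-$
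and $G_m$ have derivative
\[ \sum_{|\al|=m-\ell}\frac1{\al!}\,\pi(z^\al h)\,\pi(z^\al h)^*. \]
The remaining operators in $\Phi_\la$ are constant. So $\Phi_\la$ has derivative
\begin{equation}\label{eq:der}
 c_\ell\,\langle g,G_\ell^{-1}g\rangle-\sum_{m>\ell}c_m\,\langle h,O_{\ell,m}h\rangle,
\end{equation}
which must be $\geq0$. As $\pi_\ell^*G_\ell^{-1}\pi_\ell$ is an orthogonal
projection, $\langle g,G_\ell^{-1}g\rangle\leq\|h\|^2$. This proves a.

If $h$ is a variable $y_j$ of degree $\ell$, we may move $\ka_\ell$ in both
directions $\pm g_jg_j^*$. So \eqref{eq:der} vanishes. These $y_j$ are
orthonormal, and summing over them gives b.
\end{proof}

\begin{proposition}\label{pro:key}
An optimal presentation satisfies $\om_d\rho_d\leq2t\,e_I'(t)$.
\end{proposition}

\begin{proof}
Let $\fq=\ker\pi$ and $\fa=\pi^{-1}(I)$, and let $M_m$ be the number of $y_j$ of
degree $m$. With $y_j'=y_j-g_j$ we have $R=S[y']$ and $\fa=IR+(y')$. Hence
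$\fa^k=\bigoplus_\beta I^{k-\sum\beta_j}\,y'^\beta$, where $I^i=S$ for
$i\leq0$. This gives $e_\fa(t)=e_I(t)+\sum_{m<d}M_m\,t^m/(1-t^m)$, and so
\begin{equation}\label{eq:ea}
 t\,e_\fa'(t)=t\,e_I'(t)+\sum_{m<d}\om_mM_m.
\end{equation}

\medskip
\noindent{\it The relations.}
For $m<d$ let $\Pi_m$ be the orthogonal projection of $R_m$ onto the orthogonal
complement of $\fq_m\cap R_m^-$ in $\fq_m$. Both $R_m$ and $R_m^-$ map onto
$S_m$, so $\tr\Pi_m=M_m$. The projection of $R_m$ onto $\fq_m$ is
$1-\pi_m^*G_m^{-1}\pi_m$, and that of $R_m^-$ onto $\fq_m\cap R_m^-$ is
$1-(\pi_m^-)^*(G_m^-)^{-1}\pi_m^-$. Subtracting, we see that $\Pi_m$ and
$\Pi_m^-$ define the same Hermitian form on $R_m^-$. So $O_{\ell,m}$ may be
computed with $\Pi_m$ in place of $\Pi_m^-$.

In degree $d$ put $\Pi_d=\Pi_d^-$. It is bounded above by the projection
$\pi_d^*(G_d^-)^{-1}\pi_d$. Its image lies in $\fa_d$, because
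$\pi_d\Pi_d=G_d^-\Lambda_d\pi_d=\ka_dG_d^{-1}\pi_d$ has image in $W$.

Thus for each $m\leq d$ we have $0\leq\Pi_m\leq1$, and $\Pi_m$ is a sum of
operators $ff^*$ with $f\in\fa_m$. Let $B_\ell$ be the operators of Proposition
\ref{pro:energy} for $\fa$. Summing part b of that proposition over these $f$
gives
\begin{equation}\label{eq:sum}
 \tr(B_m\Pi_m)+\sum_{\ell<m}\tr(B_\ell O_{\ell,m})\geq\tr\Pi_m.
\end{equation}

\medskip
\noindent{\it The energy.}
Put $\Theta_\ell=\sum_{m>\ell}\om_mO_{\ell,m}$ and
$X_\ell=\om_\ell\Pi_\ell+\Theta_\ell$ for $\ell\leq d$, so $\Theta_d=0$. By
\eqref{eq:sum},
\[ \sum_\ell\tr(B_\ell X_\ell)\geq\sum_\ell\om_\ell\tr\Pi_\ell. \]
For $h\in\fq_\ell$ and $|\al|=m-\ell>0$, the element $z^\al h$ is killed by
$\pi_m^-$. Hence $\Theta_\ell\Pi_\ell=0$, and
$\|X_\ell\|_2^2\leq\om_\ell^2\tr\Pi_\ell+\|\Theta_\ell\|_2^2$. We also have
$\om_\ell\|B_\ell\|_2^2\geq2\tr(B_\ell X_\ell)-\|X_\ell\|_2^2/\om_\ell$. So
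Proposition \ref{pro:energy}a yields
\[ t\,e_\fa'(t)\geq\sum_{\ell\leq d}\om_\ell\tr\Pi_\ell
   -\sum_{\ell<d}\frac{\|\Theta_\ell\|_2^2}{\om_\ell}. \]
On comparing with \eqref{eq:ea} the terms $\om_\ell M_\ell$ cancel exactly, and
we are left with
\begin{equation}\label{eq:janson}
 t\,e_I'(t)\geq\om_d\rho_d-\sum_{\ell<d}\frac{\|\Theta_\ell\|_2^2}{\om_\ell}.
\end{equation}

\medskip
\noindent{\it The overlaps.}
By Lemma \ref{lem:crit}a we have
$\|O_{\ell,m}\|_2^2\leq(c_\ell/c_m)\tr O_{\ell,m}$. For $\ell<m$ also
$\gamma_\ell\leq\varepsilon\gamma_m^2$. Using \eqref{eq:trace} we get
\[ \sum_{\ell<d}\frac{\|\Theta_\ell\|_2^2}{\om_\ell}
 \leq d\sum_{\ell<m}\frac{\om_m^2}{\om_\ell}\|O_{\ell,m}\|_2^2
 \leq d\sum_{\ell<m}\frac{\gamma_\ell}{\gamma_m^2}\,c_m\tr O_{\ell,m}
 \leq d\,\varepsilon\,2^d\sum_mc_m\rho_m. \]
By Lemma \ref{lem:crit}b and \eqref{eq:trace},
$c_\ell\rho_\ell\leq2^d\sum_{m>\ell}c_m\rho_m$. Descending induction gives
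$\sum_mc_m\rho_m\leq(1+2^d)^{d-1}\om_d\rho_d$. By the choice of $\varepsilon$,
the sum subtracted in \eqref{eq:janson} is at most $\frac12\om_d\rho_d$.
\end{proof}

\section{From presentations to covers}\label{sec:main}

The bound in Proposition \ref{pro:key} does not involve $\la$. We let $\la$ go to
infinity, and keep those generators of the optimal presentations which become
large.

\begin{proposition}\label{pro:cover}
If $I$ is generated by a subspace $W\sus S_d$, then
$\tau_I(t)\leq\dfrac{4d}{\gamma_1}\,t\,e_I'(t)$.
\end{proposition}

\begin{proof}
Write $E=t\,e_I'(t)$ and $V(\la)=\min\Phi_\la$. For a fixed presentation, the
derivative of $\Phi_\la$ with respect to $\log\la$ is $\om_d\rho_d$, which lies
between $0$ and $\om_d\dim W$. So $V$ is a Lipschitz function of $\log\la$. Where
it is differentiable, its derivative is that of $\Phi_\la$ at an optimal
presentation. Proposition \ref{pro:key} therefore gives
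\begin{equation}\label{eq:V}
 V(\la)\leq V(1)+2E\log\la.
\end{equation}

Take an optimal presentation for $\la>1$, and put $\eta=1/(2d)$. For each
$m\leq d$ diagonalize $G_m^-$ and $\ka_m$ simultaneously:
\[ G_m^-=\sum_jv_{mj}v_{mj}^*,\qquad\ka_m=\sum_j\theta_{mj}\,v_{mj}v_{mj}^*, \]
with $(v_{mj})_j$ a basis of $S_m$ and $\theta_{mj}\geq0$. We may assume that
the presentation consists of the forms $\sqrt{\theta_{mj}}\,v_{mj}$ with $m<d$.
Let $J^\la$ be the ideal generated by those $v_{mj}$, $m\leq d$, for which
$\theta_{mj}>\la^\eta$. Let $r_m(\la)$ be their number in degree $m$. Then
\begin{equation}\label{eq:count}
 \eta\log\la\cdot\sum_mc_mr_m(\la)\leq\sum_{m,j}c_m\log(1+\theta_{mj})=V(\la).
\end{equation}

We claim that for $m\leq d$ and every unit vector $\xi\in S_m$ orthogonal to
$J^\la_m$,
\begin{equation}\label{eq:claim}
 \langle\xi,G_m\xi\rangle=O\big(\la^{(2m-1)\eta}\big).
\end{equation}
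Here the implied constants may depend on $n$ and $d$, but not on $\la$. By the
definition of $J^\la$ we have
$\langle\xi,\ka_m\xi\rangle\leq\la^\eta\langle\xi,G_m^-\xi\rangle$. So it is
enough to show $\langle\xi,G_m^-\xi\rangle=O(\la^{(2m-2)\eta})$. For $m=1$ this
holds since $G_1^-=1$.

Let $m\geq2$ and use induction. If $z_i$ is a variable of degree $\ell<m$, then
$\pi(z_i)\pi(z_i)^*\leq G_\ell$. So the squared distance from $\pi(z_i)$ to
$J^\la$ is $O(\la^{(2\ell-1)\eta})$. In degrees $\leq d$ the norm on $S$ is
submultiplicative up to a constant, and hence so is the distance to an ideal.
A monomial $z^\al$ in $R_m^-$ has at least two factors. Therefore the squared
distance from $\pi(z^\al)$ to $J^\la$ is $O(\la^{(2m-2)\eta})$. Now
$\langle\xi,G_m^-\xi\rangle$ is the sum of
$|\langle\xi,\pi(z^\al)\rangle|^2/\al!$ over these monomials, whose number is
bounded in terms of $n$ and $d$. This proves the claim.

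Since $\la P_W\leq G_d$, the case $m=d$ of \eqref{eq:claim} gives
$\|P_W\xi\|^2=O(\la^{-\eta})$. So the distance from any $f\in W$ to $J^\la$ tends
to zero. Choose a sequence $\la\to\infty$ along which the numbers
$r_m=r_m(\la)$ are constant and $J^\la$ converges. The limit contains $W$, so it
is a cover of $I$ of type $r$. By \eqref{eq:V} and \eqref{eq:count},
$\sum c_mr_m\leq4dE$. Finally $c_m\geq\gamma_1t^m$.
\end{proof}

\begin{theorem}\label{thm:main}
For each $d$ there is a constant $C_d$ as follows. If $I\sus S$ is generated in
degrees $\leq d$ and $0<t<1$, then $I$ has a cover whose type $r$ satisfies
\[ \prod_{m=1}^d(1-t^m)^{r_m}\;\leq\;K_I(t)\;\leq\;\prod_{m=1}^d(1-t^m)^{r_m/C_d}. \]
Moreover $s_I(t)\asymp\tau_I(t)$ for $t\leq\frac12$.
\end{theorem}

\begin{proof}
Suppose first that $I$ is generated in the single degree $d$. With $u$ as in
Corollary \ref{cor:mvt}, Proposition \ref{pro:cover} and \eqref{eq:scale} give
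\[ \tau_I(t)\leq4^d\tau_I(u)\leq\frac{12d\cdot4^d}{\gamma_1}\,s_I(t), \]
and $\gamma_1$ depends only on $d$. In general $I=\sum_{m\leq d}(I_m)$, and
$s_{(I_m)}\leq s_I$. So Lemma \ref{lem:easy}b gives $\tau_I(t)\leq C\,s_I(t)$
with $C$ depending only on $d$. With Lemma \ref{lem:easy}a this proves the last
statement.

The left inequality of the theorem holds for every cover. The right one says that
$-\sum r_m\log(1-t^m)\leq C_d\,s_I(t)$. For $t\leq\frac12$ a cover of least cost
satisfies this with $C_d=2C$.

Let $t>\frac12$, and let $h$ be the height of $I$. The bounds \eqref{eq:height}
hold because $S/I$ contains a polynomial ring on $n-h$ linear forms, and $I_d$
contains a regular sequence of length $h$. Take a cover of least cost at
$\frac12$. It has $\sum r_m\leq2^dC\,s_I(\frac12)\leq2^dCh$. The ratio
$\log(1-t)/\log(1-t^d)$ is bounded on $[\frac12,1)$, by some $C'$ depending only
on $d$. Hence
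\[ -\sum_mr_m\log(1-t^m)\leq-2^dCC'\,h\log(1-t^d)\leq2^dCC'\,s_I(t).\qedhere \]
\end{proof}

\begin{remark}
We have $\gamma_1=\varepsilon^{2^{d-1}-1}$, and the proof gives
$\log C_d=O(d^2\,2^d)$. We have not tried to optimize this.
\end{remark}

\part{Consequences}

\section{The classification of Hilbert series}\label{sec:class}

The cost is a minimum of polynomials with terms of degrees $1,\ldots,d$. We show
that on the exponential scale this is the only restriction. Recall that
$\sigma:(0,\frac12]\to[0,\infty)$ is \emph{admissible} if $\sigma(t)/t$ is weakly
increasing and $\sigma(t)/t^d$ is weakly decreasing.

\begin{theorem}\label{thm:class} {}\hskip 1mm
\begin{itemize}
\item[a.] If $I$ is generated in degrees $\leq d$, there is an admissible
$\sigma$ with $s_I\asymp\sigma$ on $(0,\frac12]$.
\item[b.] For every admissible $\sigma$ there is an ideal
$M=\fm_1^d+\cdots+\fm_p^d$, with the $\fm_i$ generated by disjoint finite sets
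of variables, such that $1+s_M\asymp1+\sigma$ on $(0,\frac12]$.
\end{itemize}
\end{theorem}

\begin{proof}
a. Take $\sigma=\tau_I$, and use \eqref{eq:scale} and Theorem \ref{thm:main}.

b. We discretize $\sigma$ in the manner usual for quasi-concave functions in
interpolation theory. Let $\cK_0$ be the set of $k\in\{2,4,8,\ldots\}$ with
$\sigma(1/k)\geq1$. It is finite, since $\sigma(t)\leq2t\sigma(\frac12)$. If it
is empty, then $\sigma<1$ and we take $M=0$. For $k\in\cK_0$ put
\[ \psi_k(t)=\sigma(1/k)\min\{kt,(kt)^d\}. \]
Admissibility gives $\psi_k\leq\sigma$. If $\sigma(t)\geq1$, let $k$ be the
largest power of two with $kt\leq1$. Then $k\in\cK_0$ and
$\psi_k(t)\geq2^{-d}\sigma(t)$. So $1+\max_{\cK_0}\psi_k\asymp1+\sigma$.

Let $a_k$ and $b_k$ be $k\sigma(1/k)$ and $k^d\sigma(1/k)$, rounded down to
powers of two. Then $\tilde\psi_k(t)=\min\{a_kt,b_kt^d\}$ lies between
$\psi_k/2$ and $\psi_k$. Choose $\cK\sus\cK_0$ containing one index for each of
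the componentwise maximal pairs $(a_k,b_k)$. The maximum of the $\tilde\psi_k$
over $\cK$ equals that over $\cK_0$. For $k\in\cK$ the $a_k$ are distinct powers
of two, and so are the $b_k$. Splitting the sum according to which term attains
the minimum, we get $\sum_\cK\tilde\psi_k\leq4\max_\cK\tilde\psi_k$. Thus
$\sum_\cK\psi_k\asymp\max_{\cK_0}\psi_k$.

Let $M$ be the sum of $\lfloor\sigma(1/k)\rfloor$ copies of
$(x_1,\ldots,x_k)^d$ for each $k\in\cK$, all in disjoint variables. By Example
\ref{ex:block}, $s_M\asymp\sum_\cK\psi_k$.
\end{proof}

\begin{remark}
The theorem holds over every field of characteristic zero. A finitely generated
ideal is defined over a finitely generated subfield, and this embeds in $\CC$.
\end{remark}

\begin{remark}\label{rem:sst}
Let $B$ be strongly stable of height $h$, generated in degrees $\leq d$. Then
$(x_1,\ldots,x_h)^d\sus B\sus(x_1,\ldots,x_h)$, and so $1+s_B(t)\asymp1+ht$ for
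$t\leq\frac12$. By \cite{BS} the same holds for every ideal of regularity
$\leq d$. So on this scale the Hilbert functions classified in \cite{Mu}
correspond to the linear functions $\sigma$.
\end{remark}

\section{Single degrees, quadrics, and forms with small singular loci}
\label{sec:cases}

We first pass from the Hilbert series to the Hilbert function. We then estimate
the cost in two cases.

\subsection{Values of the Hilbert function}
Put $\delta(D)=\dim(S/I)_D/\dim S_D$.

\begin{corollary}\label{cor:degree}
Let $I$ be generated in degrees $\leq d$, and let $1\leq D\leq n/8$. Then
\[ \min\{D,\;1-\log\delta(D)\}\;\asymp\;\min\{D,\;1+\tau_I(D/n)\}. \]
\end{corollary}

\begin{proof}
The function $\delta$ is weakly decreasing. To see this, count the pairs $(w,i)$
with $w\notin\ini(I)$ a monomial of degree $D+1$, weighted by the exponent of
$x_i$ in $w$. Passing to $w/x_i$ gives
$(D+1)\dim(S/I)_{D+1}\leq(D+n)\dim(S/I)_D$. Also, for the random monomial $w$ in
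the proof of Lemma \ref{lem:harris}, we have $K_I(t)=\EE[\delta(\deg w)]$.

For $t=D/(2n+D)$ the mean degree is $D/2$, so $K_I(t)\geq\delta(D)/2$ by Markov's
inequality. Since $t\geq D/(3n)$, Theorem \ref{thm:main} and \eqref{eq:scale}
bound $\tau_I(D/n)$ by a multiple of $1-\log\delta(D)$.

For the converse we may assume $2\cdot4^d\tau_I(D/n)\leq D/2$. Let $t=4D/n$. Then
\[ s_I(t)\leq2\cdot4^d\tau_I(D/n)\leq D/2. \]
We have $\EE[2^{-\deg w}]=\big(\frac{1-t}{1-t/2}\big)^n\leq e^{-2D}$. So the
probability that $\deg w<D$ is at most
$2^De^{-2D}\leq\frac12e^{-D/2}\leq\frac12K_I(t)$. Hence
$\delta(D)\geq\frac12K_I(t)$, which gives the required bound on
$-\log\delta(D)$.
\end{proof}

\subsection{Quadrics}

\begin{corollary}\label{cor:quadrics}
Let $I$ be generated by a subspace $W\sus S_2$. For $t\leq\frac12$, and with
absolute constants,
\[ -\log K_I(t)\;\asymp\;\min_{L\sus S_1}
   \Big(t\,\dim L+t^2\dim\frac{W+LS_1}{LS_1}\Big). \]
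\end{corollary}

\begin{proof}
We show that the right side equals $\tau_I(t)$. Each subspace $L$ gives a cover
$(L)+I$ of the stated cost. Conversely let $J=\lim J^{(i)}$ be a cover of type
$(r_1,r_2)$, and put $L=J_1$. Then $\dim L\leq r_1$. The dimension of $LS_1$
depends only on $\dim L$, so for large $i$
\[ \dim J_2/LS_1=\dim J_2^{(i)}/J_1^{(i)}S_1\leq r_2. \]
Since $W\sus J_2$ we are done.
\end{proof}

\subsection{Forms with small singular loci}

\begin{corollary}\label{cor:strong}
Let $d\geq2$, and let $I$ be generated by an $N$-dimensional subspace
$W\sus S_d$. Suppose that for each nonzero $f\in W$, the common zero set of the
partial derivatives of $f$ has codimension $\geq b$ in $\CC^n$. Then for
$t\leq\frac12$
\[ K_I(t)\leq\exp\big(-\min\{Nt^d,\,b\,t^{d-1}\}/C\big), \]
with $C$ depending only on $d$. In particular $s_I(t)\asymp Nt^d$ if also
$t\leq b/N$.
\end{corollary}

\begin{proof}
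Let $J=\lim J^{(i)}$ be a cover of type $r$. If $r_d\geq N$, it costs at least
$Nt^d$. Suppose $r_d<N$, and put $k=r_1+\cdots+r_{d-1}$. The spaces
$S_1J^{(i)}_{d-1}$ have codimension $\leq r_d$ in $J_d^{(i)}$. So a subsequence
of them converges to a space containing a nonzero $f\in W$. Thus $f$ is a limit
of forms $g_1h_1+\cdots+g_kh_k$, with all factors of positive degree. The partial
derivatives of such a form vanish on a cone of codimension $\leq2k$. By
semicontinuity the same holds for $f$, so $k\geq b/2$. The cover then costs at
least $b\,t^{d-1}/2$. We conclude by Theorem \ref{thm:main}, noting that
$\tau_I(t)\leq Nt^d$.
\end{proof}

We end with the question of whether limits are needed. The forms which are sums
of $k$ products do not in general form a closed set \cite{BBOV}, although there
are bounds for the number of products needed in a limit \cite{BDLZ}.

\begin{problem}\label{prob}
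For $d\geq3$, can the cover in Theorem \ref{thm:main} be chosen to be itself an
ideal of type $r$, possibly with a larger constant $C_d$?
\end{problem}

\end{document}
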